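\documentclass{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\erfi}{erfi}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\cyc}{cyc}

\title{Exact formulas for non-bipartite random matching problems}
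\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We study the minimum perfect matching problem on the complete graph for two kinds of random costs: the \emph{shortest path distances} induced by independent exponential edge lengths, and independent \emph{Gumbel} costs. In the bipartite problem with exponential costs, the expected optimum is given at every size by Parisi's formula. We obtain formulas valid at every size for our two non-bipartite problems. To do so, we cut the space of edge lengths into simplicial cones indexed by \emph{blossom trees}, and we enumerate these trees by Lagrange inversion. For the shortest path metric, we deduce that the minimal length of a perfect matching converges to an explicit constant $0.7628\ldots$ For Gumbel costs on $k$ vertices, we establish an anomalous finite-size correction of order $k^{-3/2}$ per vertex, of the kind predicted in the physics literature, and we compute its amplitude.
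\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Matching problems with random costs have served as a testing ground for the theory of disordered systems since the work of M\'ezard and Parisi~\cite{MP85}. The bipartite case is by far the best understood. If the edges of $K_{n,n}$ carry independent exponential costs of mean one, the expected minimal cost of a perfect matching tends to $\pi^2/6$~\cite{Ald01}, and is in fact equal to $\sum_{m=1}^n m^{-2}$ for every $n$. This formula was conjectured by Parisi~\cite{Par98} and proved in~\cite{LW04,NPS05}. Exact results on the whole distribution were obtained recently in~\cite{Was26}.

Much less is known at finite size on the complete graph $K_n$, where the odd cycles come into play. The limit is then $\pi^2/12$, and W\"astlund gave explicit bounds~\cite{Was08} as well as an exact formula for a fractional relaxation~\cite{Was10}. As far as we know, no analogue of Parisi's formula has been found for a genuine non-bipartite matching problem, whatever the distribution of the costs. Such a formula is not expected to be as simple as Parisi's. Indeed, after the correction of order $1/n$ studied in~\cite{MP87,PR02}, Lucibello, Parisi and Sicuro~\cite{LPS17} predicted an \emph{anomalous} correction of order $n^{-3/2}$. Simulations show this term, and indicate that it disappears in the fractional relaxation~\cite{LMPS18}.

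A second classical model, going back to Karp and Steele~\cite{KS85}, is the \emph{random shortest path metric}: the edges of $K_n$ have independent exponential lengths, and the cost of matching two vertices is their distance. The expected distance between two vertices is known exactly~\cite{DP93,Jan99}. Perfect matchings in this metric were studied by Bringmann, Engels, Manthey and Rao~\cite{BEMR15}, whose bounds show that the optimum is of constant order. Its limit does not seem to have been determined.

In this paper we solve the matching problem in the random shortest path metric, for any number of vertices and any number of points to be matched. Our main result reads as follows.

\begin{thm}
  \label{thm:exact}
  Let $n\geq2$, and give the edges of $K_n$ independent exponential lengths of mean one. For $k\leq n$ even, let $\tau_{n,k}$ be the minimal length, in the shortest path metric, of a perfect matching of $k$ given vertices. Then
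  \begin{equation}
    \label{eq:exact}
    \E\,\tau_{n,k}=\frac{n!}{2}\sum_{m=1}^{n-1}c_{n,m}\,c_{n,n-m}\,p_{n,k}(m),
  \end{equation}
  where
  \begin{equation}
    \label{eq:cdef}
    c_{n,m}:=\frac1m[z^m]\,P_n(z)^{m/n},\qquad P_n(z):=\sum_{j=0}^{n-1}\frac{n}{n-j}\,\frac{z^j}{j!},
  \end{equation}
  and
  \begin{equation}
    \label{eq:pdef}
    p_{n,k}(m):=\binom nk^{-1}\sum_{j\ \mathrm{odd}}\binom mj\binom{n-m}{k-j}.
  \end{equation}
\end{thm}

The $c_{n,m}$ appearing in~\eqref{eq:exact} are rational numbers, computable in polynomial time, and they turn out to be positive. The integer $k$ enters only through $p_{n,k}(m)$, which is the probability that a uniform set of $m$ vertices contains an odd number of the $k$ given ones.

We draw two consequences from this formula. The first concerns large matchings. We write $\Poi(\mu)$ for a Poisson variable of mean $\mu$, and we set $Q_m:=\P(\Poi(m)\geq m)$.

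\begin{thm}
  \label{thm:limit}
  Uniformly in the even integer $k\leq n$, we have
  \begin{equation}
    \label{eq:limit}
    \E\,\tau_{n,k}=\sum_{m\geq1}\frac{Q_m}{m^2}\cdot\frac{1-(1-2k/n)^m}{2}+O(n^{-1/2}),
    \qquad \Var\tau_{n,k}=O\Bigl(\frac{\log^2n}{n}\Bigr).
  \end{equation}
  In particular, as $n\to\infty$ along even integers, $\tau_{n,n}$ converges in $L^2$ to
  \[
    \sum_{m\ \mathrm{odd}}\frac{Q_m}{m^2}=0.7628\ldots
  \]
\end{thm}

This should be compared with the value $\pi^2/12=0.8224\ldots$ obtained when only direct edges may be used. The second consequence comes from the opposite regime, where $k$ stays fixed. It concerns ordinary perfect matchings with independent costs. Recall the error functions $\erfi t=\frac2{\sqrt\pi}\int_0^te^{s^2}ds$ and $\erfc t=\frac2{\sqrt\pi}\int_t^\infty e^{-s^2}ds$. For $0<x<1$, we set
\begin{equation}
  \label{eq:Jdef}
  J(x):=\int_\R\Im\bigl[(\ii-\erfi t)^x\bigr]\erfc(t\sqrt x)\,dt,
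  \qquad
  \alpha(x):=\frac{J(x)\,J(1-x)}{2\pi x(1-x)}.
\end{equation}
We denote by $H_k$ the $k$-th harmonic number and by $\gamma$ Euler's constant.

\begin{thm}
  \label{thm:gumbel}
  Let $k\geq2$ be even. Give each edge $e$ of $K_k$ the cost $\log\xi_e$, where the $\xi_e$ are independent exponential variables of mean one, and let $M_k$ be the minimal cost of a perfect matching. Then
  \begin{equation}
    \label{eq:gumbel}
    \E M_k=\frac k2\,(1-\gamma-H_k)+\frac12\int_0^{1/2}\Bigl(\alpha(x)-\frac1{2x^2}\Bigr)\bigl(1-(1-2x)^k\bigr)\,dx.
  \end{equation}
  As $k\to\infty$, we have
  \begin{equation}
    \label{eq:anomalous}
    \E M_k=-\frac k2\log k+\Bigl(\frac12-\gamma\Bigr)k+\kappa_0-\frac{\kappa_1}{\sqrt{8k}}+O\Bigl(\frac1k\Bigr),
  \end{equation}
  where $\kappa_0:=-\frac14+\frac12\int_0^{1/2}\bigl(\alpha(x)-\frac1{2x^2}\bigr)dx$ and
  \begin{equation}
    \label{eq:kappa}
    \kappa_1:=\frac{\sqrt\pi}2+\int_0^\infty\bigl(1-\erfi(t)\arccot(\erfi t)\bigr)\,dt>0.
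  \end{equation}
\end{thm}

Let us comment on this statement. First, $-M_k$ is the maximal weight of a perfect matching for standard Gumbel weights; see~\cite{LT22} for the leading order in the bipartite case. Second, $d(\xi^{1/d}-1)$ tends to $\log\xi$ as $d\to\infty$. Our model is thus the limit, for large pseudo-dimension $d$, of the usual mean-field models whose costs have a density of order $w^{d-1}$ at the origin. Third, after division by $k$, the terms involving $\kappa_0$ and $\kappa_1$ become corrections of orders $1/k$ and $k^{-3/2}$. To our knowledge, \eqref{eq:anomalous} is the first proof of the anomalous exponent of~\cite{LPS17} in any matching problem. We stress that the prediction was made for $d=1$, and that we do not prove it in that case.

\paragraph{Outline.}
In Section~\ref{sec:decomp} we introduce blossom trees. To each of them we attach a cone of edge lengths, whose probability is an explicit product and on which the optimum is linear. The deterministic ingredients of that section are variants of classical ones. Nested odd cycles and their dual variables are due to Edmonds~\cite{Edm65} and to Edmonds and Johnson~\cite{EJ73}. The idea of reading a canonical dual solution off the level sets of a perturbed optimum is due to Seb\H{o}~\cite{Seb90}, and we use it in a form close to that of Cygan, Gabow and Sankowski~\cite{CGS15}. We give full proofs of the versions that we need.

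Section~\ref{sec:enum} contains the enumeration of blossom trees. Their generating function obeys a differential equation which can be integrated exactly. This shows that the cones have total probability one, and it leads to Theorem~\ref{thm:exact}. Theorems~\ref{thm:limit} and~\ref{thm:gumbel} are deduced in Section~\ref{sec:large}, and Section~\ref{sec:conc} lists some remaining questions. Two analytic estimates are postponed to Appendices~\ref{app:weights} and~\ref{app:alpha}.

\paragraph{Basic definitions.}
We denote by $V$ the vertex set of $K_n$, by $w_e>0$ the length of the edge $e$, and by $d(u,v)$ the shortest path distance. An edge \emph{crosses} a set $S\subseteq V$ if it has exactly one endpoint in $S$. There are $|S|(n-|S|)$ such edges.

For $T\subseteq V$ of even cardinality, a \emph{$T$-join} is a set of edges whose vertices of odd degree are exactly those of $T$. We let $\tau(T)$ be the minimal total length of a $T$-join. It is also the minimal length of a perfect matching of $T$ for the metric $d$. Indeed, the symmetric difference of paths pairing up $T$ is a $T$-join, and every $T$-join contains edge-disjoint paths pairing up $T$. Thus $\tau_{n,k}=\tau(T)$ with $|T|=k$, and $\tau_{n,0}=0$.

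The symmetric difference is denoted by $\sd$. Complex powers and logarithms are taken with their principal determination.

\section{Blossom decomposition of minimal joins}
\label{sec:decomp}

In this section we fix a set $U\subseteq V$ of \emph{odd} cardinality, and we study simultaneously the quantities $\tau(U\sd\{r\})$ for all $r\in V$. A set $S\subseteq V$ is called \emph{odd} if $|S\cap U|$ is odd.

\subsection{Blossom trees and their cones}

\begin{Def}
  \label{def:tree}
  A \emph{blossom tree} on an odd set $S$ is defined recursively as one of the following two structures.
  \begin{itemize}
  \item A \emph{star} consists of a vertex $v\in S$ called the \emph{center}, a partition of $S\setminus\{v\}$ into $\ell\geq0$ odd blocks, a blossom tree on each block and, for each block, one edge joining it to $v$.
  \item A \emph{cycle} consists of a partition of $S$ into $\ell\geq3$ odd blocks, a blossom tree on each block, and a set of $\ell$ edges which forms a cycle through all the blocks when each block is contracted to a point.
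  \end{itemize}
  The blocks are the \emph{children} of $S$, and the $\ell$ chosen edges are the \emph{links} of $S$.
\end{Def}

By parity, $\ell$ is odd in a cycle, while in a star $\ell$ is even if and only if $v\in U$. The recursion stops at the stars with $\ell=0$, which are singletons of $U$. The sets met in the recursion are the \emph{nodes} of the tree, and $S$ is its \emph{root}. A blossom tree $\bt$ is determined by its nodes and its links. We denote by $\cL(\bt)$ the set of its non-root nodes, and by $\cyc(\bt)$ the number of its nodes which are cycles. Each node has as many links as children.

Let now $\bt$ be a blossom tree on $V$. Given numbers $(y_S)_{S\in\cL(\bt)}$, called \emph{widths}, we let $y(e)$ be the sum of the widths of the nodes crossed by the edge $e$. The \emph{cone} $\cC(\bt)$ is the set of length vectors $w$ for which there exist positive widths with
\begin{equation}
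  \label{eq:cone}
  w_e=y(e)\quad\text{if $e$ is a link},\qquad w_e>y(e)\quad\text{otherwise}.
\end{equation}
Every link crosses some node, so~\eqref{eq:cone} forces all the $w_e$ to be positive.

\begin{prop}
  \label{prop:proba}
  For $w\in\cC(\bt)$, the widths are determined by $w$. If the $w_e$ are independent exponential variables of mean one, then
  \begin{equation}
    \label{eq:proba}
    \P\bigl(w\in\cC(\bt)\bigr)=2^{\cyc(\bt)}\prod_{S\in\cL(\bt)}\frac1{|S|(n-|S|)}.
  \end{equation}
  Conditionally on this event, $y_S$ is exponential with rate $|S|(n-|S|)$.
\end{prop}

\begin{proof}
  Consider the linear map sending $(y_S)$ to $(y(e))_{e\text{ link}}$. A link of a node $S$ crosses only strict descendants of $S$. If we group the links according to their node and the widths according to their parent, the matrix of this map is therefore block triangular. The diagonal block of a star is an identity matrix. That of a cycle is the incidence matrix of an odd cycle, whose determinant is $\pm2$.

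  We may thus use as coordinates the widths and the slacks $s_e=w_e-y(e)$ of the edges which are not links. The Jacobian is $2^{\cyc(\bt)}$, and the cone becomes the positive orthant. Since
  \[
    \sum_ew_e=\sum_{S\in\cL(\bt)}|S|(n-|S|)\,y_S+\sum_{e\text{ not a link}}s_e,
  \]
  the density $\exp(-\sum_ew_e)$ factorizes in these coordinates, and the result follows.
\end{proof}

\subsection{Minimal joins inside a cone}

\begin{prop}
  \label{prop:value}
  For $w\in\cC(\bt)$ and $r\in V$, we have
  \begin{equation}
    \label{eq:value}
    \tau(U\sd\{r\})=\sum_{S\in\cL(\bt),\ r\notin S}y_S.
  \end{equation}
\end{prop}

\begin{proof}
  A node $S$ avoiding $r$ contains an odd number of vertices of $U\sd\{r\}$, so it is crossed by every $(U\sd\{r\})$-join. Since $w_e\geq y(e)$, the right-hand side of~\eqref{eq:value} is a lower bound.

  For the converse, we construct by induction, for each node $S$ and each $r\in S$, a set $F(S,r)$ of links of $S$ and of its descendants such that:
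  \begin{itemize}
  \item[(a)] $F(S,r)$ is an $((S\cap U)\sd\{r\})$-join;
  \item[(b)] a node $S'\subseteq S$ is crossed by exactly one edge of $F(S,r)$ if $r\notin S'$, and by none if $r\in S'$.
  \end{itemize}
  There is a set $N$ of links of $S$ which crosses exactly once each child avoiding $r$, and does not cross the child containing $r$, if there is one. In a star, we take the links of all the children avoiding $r$. In a cycle, we remove the child containing $r$ and take every other link along the remaining path, which has an even number of blocks. For each child $S_i$, let $r_i=r$ if $r\in S_i$, and otherwise let $r_i$ be the vertex of $S_i$ incident to $N$. We set
  \[
    F(S,r):=N\cup\bigcup_iF(S_i,r_i).
  \]

  By the induction hypothesis, every vertex lying in a child has the degree parity required by~(a). So does the center of a star, because both $(S\cap U)\sd\{r\}$ and the set of vertices of odd degree have even cardinality. Property~(b) is clear for $S'=S$. A node $S'\subseteq S_i$ is crossed once by $F(S_i,r_i)$ if $r_i\notin S'$, and once by $N$ if $r_i\in S'$ and $r\notin S_i$. There are no other crossings, which proves~(b).

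  Since $F(V,r)$ consists of links, its length is the right-hand side of~\eqref{eq:value}.
\end{proof}

\subsection{Recovering the tree from the lengths}

\begin{prop}
  \label{prop:disjoint}
  The cones of two distinct blossom trees on $V$ are disjoint.
\end{prop}

\begin{proof}
  Let $w\in\cC(\bt)$. We define the \emph{heights} of a vertex $v$ and of an edge $e=uv$ by
  \[
    h(v):=\tau(U\sd\{v\}),\qquad h(e):=\frac{w_e+h(u)+h(v)}2.
  \]
  They depend only on $w$, and we show that they determine $\bt$.

  For a node $S$, let $\lambda(S)$ be the sum of the widths of the non-root nodes which do not contain $S$. When we pass from $S$ to its parent, $\lambda$ increases by $y_S>0$. Let $S_v$ be the smallest node containing $v$, and $S_e$ the smallest node containing both endpoints of $e$. By~\eqref{eq:value} we have $h(v)=\lambda(S_v)$. Summing the widths along the two branches from $S_u$ and $S_v$ up to $S_e$ gives $y(e)=2\lambda(S_e)-h(u)-h(v)$. Hence~\eqref{eq:cone} reads
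  \begin{equation}
    \label{eq:heights}
    h(e)\geq\lambda(S_e),\quad\text{with equality if and only if $e$ is a link.}
  \end{equation}

  For $s\in\R$, let $K^s$ be the graph formed by the vertices and edges of height at most $s$. Its vertex set is the disjoint union of the nodes which are maximal among those with $\lambda(S)\leq s$. By~\eqref{eq:heights}, each edge of $K^s$ lies inside one of these nodes. Moreover each of these nodes is connected in $K^s$, through its links and those of its descendants. They are therefore the connected components of $K^s$.

  It follows that the nodes of $\bt$ are exactly the sets which are components of some $K^s$, and that $\lambda(S)$ is the least $s$ for which $S$ is a component. The links are then given by~\eqref{eq:heights}.
\end{proof}

We have not yet shown that almost every $w$ belongs to some cone. This will come out of the enumeration.

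\section{Enumeration}
\label{sec:enum}

We now sum over blossom trees, keeping $n$ fixed. Summing~\eqref{eq:value} over $r$ gives $\sum_S(n-|S|)y_S$, so that Proposition~\ref{prop:proba} yields
\begin{equation}
  \label{eq:condmean}
  \E\Bigl[\,\sum_{r\in V}\tau(U\sd\{r\})\Bigm|w\in\cC(\bt)\Bigr]=\sum_{S\in\cL(\bt)}\frac1{|S|}.
\end{equation}
To keep track of this quantity, we introduce a formal variable $\varepsilon$ with $\varepsilon^2=0$. We give a blossom tree $\bt$, on any odd set, the \emph{weight}
\begin{equation}
  \label{eq:weight}
  2^{\cyc(\bt)}\prod_{S\in\cL(\bt)}\frac{1+\varepsilon/|S|}{|S|(n-|S|)}.
\end{equation}
All the series of this section are formal, with coefficients in $\mathbb Q[a,b,\varepsilon]/(\varepsilon^2)$. We write $D=z\frac{d}{dz}$ and $g_\pm:=a\pm b$.

\subsection{The generating function of blossom trees}

The total weight of the blossom trees on a set of $m\leq n$ vertices, $j$ of which belong to $U$, depends only on $m$ and $j$. We call it $W_{m,j}$, and we set
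\[
  B_m:=\sum_{j\text{ odd}}W_{m,j}\frac{a^{m-j}\,b^j}{(m-j)!\,j!},\qquad
  f:=\sum_{m=1}^{n-1}\frac{1+\varepsilon/m}{n-m}\,B_mz^m,\qquad
  \Phi:=\sum_{m=1}^{n-1}\frac{B_m}m\,z^m.
\]
Thus $f$ is the exponential generating function of a child, counted with its own factor in~\eqref{eq:weight}, in which one vertex is chosen as the endpoint of a link. Similarly, $Df$ counts a child with an ordered pair of chosen vertices, possibly equal.

By Definition~\ref{def:tree}, stars contribute $z(a\sinh f+b\cosh f)$. Cycles with $\ell$ children contribute $2\cdot\frac1{2\ell}(Df)^\ell$, where the factor $2$ comes from~\eqref{eq:weight} and $\frac1{2\ell}$ accounts for rotations and reflections. Summing over odd $\ell\geq3$, we obtain
\[
  \sum_{m=1}^nB_mz^m=z(a\sinh f+b\cosh f)+\artanh(Df)-Df+O(z^{n+1}).
\]
On the other hand, the definition of $f$ gives $nf-Df=\sum_{m<n}B_mz^m+\varepsilon\Phi$. Hence
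\begin{equation}
  \label{eq:ode}
  \artanh(Df)+z(a\sinh f+b\cosh f)-nf=B_nz^n-\varepsilon\Phi+O(z^{n+1}).
\end{equation}

The key observation is that this equation splits into two halves. Define
\begin{equation}
  \label{eq:rho}
  z_\pm:=ze^{\pm f},\qquad\rho_\pm:=(1\pm Df)\exp(g_\pm z_\pm\mp nf),
\end{equation}
so that
\begin{equation}
  \label{eq:pullback}
  \rho_\pm\,\frac{dz}{z^{n+1}}=e^{g_\pm z_\pm}\,\frac{dz_\pm}{z_\pm^{n+1}}.
\end{equation}
The left-hand side of~\eqref{eq:ode} is exactly $\frac12\log(\rho_+/\rho_-)$. Exponentiating, we get
\begin{equation}
  \label{eq:split}
  (1+2\varepsilon\Phi)\,\rho_+=\rho_-+2B_nz^n+O(z^{n+1}).
\end{equation}

We collect the quantities that we are looking for in the polynomial
\[
  \mathcal T(a,b):=\sum_{k\text{ even}}\E\,\tau_{n,k}\,\frac{a^{n-k}\,b^k}{(n-k)!\,k!}.
\]

\begin{prop}
  \label{prop:tiling}
  For every $U\subseteq V$ of odd cardinality, almost every $w$ lies in exactly one cone $\cC(\bt)$. Moreover,
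  \begin{equation}
    \label{eq:DT}
    (a\partial_b+b\partial_a)\,\mathcal T=[z^n]\,\Phi\rho_+\big|_{\varepsilon=0}.
  \end{equation}
\end{prop}

\begin{proof}
  Formal residues are invariant under the changes of variable $z\mapsto z_\pm$, so~\eqref{eq:pullback} gives $[z^n]\rho_\pm=g_\pm^n/n!$. The coefficient of $z^n$ in~\eqref{eq:split} then reads
  \begin{equation}
    \label{eq:Bn}
    B_n=\frac{(a+b)^n-(a-b)^n}{2\,n!}+\varepsilon\,[z^n]\,\Phi\rho_+.
  \end{equation}
  At $\varepsilon=0$, this says that $W_{n,j}=1$ for every odd $j$. By~\eqref{eq:proba}, the probabilities of the cones add up to one. As the cones are disjoint, the first assertion follows.

  In view of~\eqref{eq:condmean}, the coefficient of $\varepsilon$ in $W_{n,j}$ is then, for $|U|=j$,
  \begin{equation}
    \label{eq:threeterm}
    \sum_{r\in V}\E\,\tau(U\sd\{r\})=j\,\E\,\tau_{n,j-1}+(n-j)\,\E\,\tau_{n,j+1},
  \end{equation}
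  the last term being absent if $j=n$. This is the coefficient of $\frac{a^{n-j}b^j}{(n-j)!\,j!}$ in $(a\partial_b+b\partial_a)\mathcal T$, so~\eqref{eq:DT} follows from~\eqref{eq:Bn}.
\end{proof}

\subsection{Integration via Lagrange inversion}

From now on we take $\varepsilon=0$. With $c_{n,m}$ as in~\eqref{eq:cdef}, we set $c(u):=\sum_{m\geq1}c_{n,m}u^m$, and we write $D_u=u\frac d{du}$.

\begin{prop}
  \label{prop:lagrange}
  We have
  \begin{equation}
    \label{eq:lagrange}
    [z^n]\,\Phi\rho_+=\frac14\,[u^n]\,\bigl(c(g_+u)-c(g_-u)\bigr)\,D_u\bigl(c(g_+u)+c(g_-u)\bigr).
  \end{equation}
\end{prop}

\begin{proof}
  Let $u_\pm:=z_\pm P_n(g_\pm z_\pm)^{-1/n}$. If $z=u\,\phi(z)$ with $\phi(0)=1$, the logarithmic form of the Lagrange inversion formula states that $[u^m]\log(z/u)=\frac1m[z^m]\phi(z)^m$. Therefore
  \begin{equation}
    \label{eq:logzu}
    \log(z_\pm/u_\pm)=c(g_\pm u_\pm).
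  \end{equation}
  The polynomial $P_n$ is designed so that
  \[
    \frac d{dz}\bigl(z^{-n}P_n(gz)\bigr)=-\frac n{z^{n+1}}\sum_{j<n}\frac{(gz)^j}{j!}.
  \]
  Together with~\eqref{eq:pullback}, this gives
  \begin{equation}
    \label{eq:du}
    \frac{du_\pm}{u_\pm^{n+1}}=\bigl(\rho_\pm+O(z^n)\bigr)\frac{dz}{z^{n+1}}.
  \end{equation}
  By~\eqref{eq:split} we have $\rho_+-\rho_-=O(z^n)$. Hence the Laurent series $u_+^{-n}-u_-^{-n}$ contains no negative power of $z$, which means that $u_-=u_+(1+O(z^n))$. Taking $u:=u_+$ as the new variable, we deduce from~\eqref{eq:rho} and~\eqref{eq:logzu} that
  \begin{equation}
    \label{eq:param}
    f=\frac{c(g_+u)-c(g_-u)}2+O(u^n),\qquad
    \log\frac zu=\frac{c(g_+u)+c(g_-u)}2+O(u^n).
  \end{equation}

  Now $\Phi=O(z)$ and $D\Phi=nf-Df$. By~\eqref{eq:du} and an integration by parts,
  \[
    [z^n]\,\Phi\rho_+=\Res\frac{\Phi\,du}{u^{n+1}}=\frac1n\Res\frac{d\Phi}{u^n}
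    =\Res\frac{f\,dz}{u^nz}-[u^n]f=[u^n]\,f\,D_u\log\frac zu.
  \]
  Both factors of the last product are $O(u)$, so the error terms in~\eqref{eq:param} do not contribute. This proves~\eqref{eq:lagrange}.
\end{proof}

\subsection{The expected length of a minimal matching}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
  Consider the polynomial
  \[
    \mathcal T^*:=\frac18\,[u^n]\bigl(c(g_+u)-c(g_-u)\bigr)^2
    =\frac12\sum_{m=1}^{n-1}c_{n,m}\,c_{n,n-m}\,\frac{g_+^m-g_-^m}2\cdot\frac{g_+^{n-m}-g_-^{n-m}}2.
  \]
  The derivation $a\partial_b+b\partial_a$ maps $g_\pm$ to $\pm g_\pm$. It therefore maps $\mathcal T^*$ to the right-hand side of~\eqref{eq:lagrange}, and by~\eqref{eq:DT} it annihilates $\mathcal T-\mathcal T^*$.

  This difference is homogeneous of degree $n$, even in $b$, and vanishes at $b=0$. Let $s_k$ be its coefficient on $\frac{a^{n-k}b^k}{(n-k)!\,k!}$. Then $s_0=0$ and, as in~\eqref{eq:threeterm}, $js_{j-1}+(n-j)s_{j+1}=0$ for all odd $j<n$. Hence $\mathcal T=\mathcal T^*$. Finally, for $k$ even, the coefficient of $a^{n-k}b^k$ in $\frac14(g_+^m-g_-^m)(g_+^{n-m}-g_-^{n-m})$ is $\binom nkp_{n,k}(m)$, which gives~\eqref{eq:exact}.
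\end{proof}

\paragraph{Particular cases.}
For $n=3$ we find $(c_{3,1},c_{3,2})=(\frac12,\frac38)$, and for $n=4$ we find $(c_{4,1},c_{4,2},c_{4,3})=(\frac13,\frac5{36},\frac{37}{324})$. This gives
\[
  \E\,\tau_{3,2}=\frac34,\qquad\E\,\tau_{4,2}=\frac{11}{18},\qquad\E\,\tau_{4,4}=\frac{74}{81}.
\]
The first two values agree with the formula of~\cite{DP93,Jan99} for the distance between two vertices, namely
\begin{equation}
  \label{eq:twopoint}
  \E\,\tau_{n,2}=\frac{H_{n-1}}{n-1}.
\end{equation}

\section{Asymptotics}
\label{sec:large}

Let us write $A_{n,m}:=n!\,c_{n,m}\,c_{n,n-m}$, so that $\E\,\tau_{n,k}=\frac12\sum_mA_{n,m}\,p_{n,k}(m)$. Both factors are invariant under $m\mapsto n-m$. We rely on the following two estimates, proved respectively in Appendices~\ref{app:weights} and~\ref{app:alpha}.

\begin{prop}
  \label{prop:weights}
  \begin{itemize}
  \item[(i)] If $n\to\infty$ and $m/n\to x\in(0,1)$, then $n^2A_{n,m}\to\alpha(x)$.
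  \item[(ii)] Uniformly for $1\leq m\leq n/2$, we have $A_{n,m}=\dfrac{Q_m}{m^2}\bigl(1+O(\sqrt{m/n})\bigr)$.
  \end{itemize}
\end{prop}

\begin{prop}
  \label{prop:alpha}
  For $0<x\leq1/2$, we have
  \[
    \tilde\alpha(x):=\alpha(x)-\frac1{2x^2}=\frac{\kappa_1}{\sqrt{\pi x}}+O(1).
  \]
\end{prop}

\subsection{Large matchings in the shortest path metric}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
  Comparing sampling with and without replacement, we see that $p_{n,k}(m)$ differs from $\frac12(1-(1-2k/n)^m)$ by at most $\min(1,m^2/n)$. By symmetry and Proposition~\ref{prop:weights}(ii), the error in the first estimate of~\eqref{eq:limit} is at most a constant times
  \[
    \sum_{m\leq n/2}\frac{\sqrt{m/n}+\min(1,m^2/n)}{m^2}+\sum_{m\geq n/2}\frac1{m^2}=O(n^{-1/2}).
  \]

  For the variance, assume $n\geq3$, write $\tau=\tau(T)$, and let $\tau^{(e)}$ be its value after resampling $w_e$. The Efron--Stein inequality gives $\Var\tau\leq\sum_e\E(\tau^{(e)}-\tau)_+^2$. A minimal $T$-join $F$ contains no cycle, so it has fewer than $n$ edges. If $e\notin F$, then $\tau^{(e)}\leq\tau$. If $e\in F$, let $d_e$ be the length of a shortest path joining the endpoints of $e$ and avoiding $e$. The symmetric difference of this path with $F\setminus\{e\}$ is a $T$-join, so $\tau^{(e)}\leq\tau+d_e$. Hence $\Var\tau\leq n\,\E\max_ed_e^2$.

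  Now grow a ball from an endpoint of $e$ in $K_n$ deprived of $e$. When the ball has $j$ vertices, it is crossed by at least $j(n-j)/2$ edges. By the lack of memory, $d_e$ is stochastically dominated by a sum of independent exponential variables with rates $j(n-j)/2$, for $1\leq j<n$. Since $(1-y)^{-1}\leq e^{2y}$ on $[0,\frac12]$,
  \[
    \E\,e^{nd_e/8}\leq\prod_{j=1}^{n-1}\Bigl(1-\frac n{4j(n-j)}\Bigr)^{-1}\leq e^{H_{n-1}}=O(n).
  \]
  Markov's inequality and a union bound over $e$ give $\E\max_ed_e^2=O(n^{-2}\log^2n)$.
\end{proof}

\subsection{Matchings with Gumbel costs}

We now fix $k$ and let $n\to\infty$. We use two known facts on the shortest path metric. The first is that $n\,d(1,2)-\log n$ is bounded in $L^2$~\cite{Jan99}. The second, see~\cite{AB10} and~\cite[Proposition~4.4]{BH17}, is the convergence in distribution
\begin{equation}
  \label{eq:joint}
  \bigl(n\,d(i,j)-\log n\bigr)_{1\leq i<j\leq k}\longrightarrow\bigl(\log\xi_{ij}-\log\xi_i-\log\xi_j\bigr)_{1\leq i<j\leq k},
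\end{equation}
where the $\xi_i$ and $\xi_{ij}$ are independent exponential variables of mean one.

\begin{lem}
  \label{lem:gumbel}
  For every even $k\geq2$, we have
  \begin{equation}
    \label{eq:gumbelraw}
    \E M_k=-\frac{\gamma k}2-\int_0^{1/2}\alpha(x)\Bigl(kx(1-x)-\frac{1-(1-2x)^k}2\Bigr)dx.
  \end{equation}
\end{lem}

\begin{proof}
  The terms $-\log\xi_i$ in~\eqref{eq:joint} contribute equally to all perfect matchings. Hence $n\tau_{n,k}-\frac k2\log n$ converges in distribution to $M_k-\sum_i\log\xi_i$. Its absolute value is at most $\sum_{i<j}|n\,d(i,j)-\log n|$, so the means converge too. As $\E\log\xi_i=-\gamma$, we get
  \[
    \E M_k+\frac{\gamma k}2=\lim_{n\to\infty}n\Bigl(\E\,\tau_{n,k}-\frac k2\,\E\,\tau_{n,2}\Bigr)
    =\lim_{n\to\infty}\frac1{2n}\sum_{m=1}^{n-1}n^2A_{n,m}\Bigl(p_{n,k}(m)-\frac k2\,p_{n,2}(m)\Bigr).
  \]
  Here $p_{n,k}(m)$ is the probability that a hypergeometric variable $X$ is odd, with $\E X=km/n$ and $\E X(X-1)\leq(km/n)^2$. Thus $p_{n,k}(m)=km/n+O(k^2m^2/n^2)$, and the last bracket is $O(m^2/n^2)$ for fixed $k$. By Proposition~\ref{prop:weights}(ii) and symmetry, the terms of the sum are bounded. When $m/n\to x$, we have $p_{n,k}(m)\to\frac12(1-(1-2x)^k)$. We conclude by Proposition~\ref{prop:weights}(i), dominated convergence and the symmetry $x\mapsto1-x$.
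\end{proof}

The two-point formula~\eqref{eq:twopoint} lets us evaluate the part of~\eqref{eq:gumbelraw} which is linear in $k$.

\begin{lem}
  \label{lem:sumrule}
  We have $\int_0^{1/2}\tilde\alpha(x)\,x(1-x)\,dx=\frac14$.
\end{lem}

\begin{proof}
  We use Spitzer's formula~\cite[Section~XVIII.5]{Fel71}. It states that, for a centered random walk $(X_m)$ with steps of variance one, the series $\sigma=\sum_m\frac1m(\frac12-\P(X_m>0))$ converges, and the first positive value of the walk has mean $e^\sigma/\sqrt2$. Take steps distributed as $\xi-1$, with $\xi$ exponential of mean one. Then $\P(X_m>0)=1-Q_m$, and the first positive value has mean one by the lack of memory. Hence $\sum_m(Q_m-\frac12)/m=\frac12\log2$. Since $Q_m\to\frac12$, it follows that
  \[
    \sum_{m\leq n/2}\frac{Q_m}m\Bigl(1-\frac mn\Bigr)=\frac{H_{n-1}}2-\frac14+o(1).
  \]
  On the other hand, $p_{n,2}(m)=\frac{2m(n-m)}{n(n-1)}$, so that~\eqref{eq:exact} and~\eqref{eq:twopoint} give
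  \[
    \sum_{m\leq n/2}mA_{n,m}\Bigl(1-\frac mn\Bigr)=\frac{H_{n-1}}2+O\Bigl(\frac1n\Bigr).
  \]
  Subtracting, we obtain
  \[
    \frac1n\sum_{m\leq n/2}n^2\Bigl(A_{n,m}-\frac{Q_m}{m^2}\Bigr)\frac mn\Bigl(1-\frac mn\Bigr)\longrightarrow\frac14.
  \]
  By Proposition~\ref{prop:weights}, the summand is $O((m/n)^{-1/2})$ and tends to $\tilde\alpha(x)x(1-x)$ when $m/n\to x$. The result follows by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gumbel}]
  The substitution $y=2x$ and an integration by parts give
  \[
    \int_0^{1/2}\Bigl(kx(1-x)-\frac{1-(1-2x)^k}2\Bigr)\frac{dx}{2x^2}
    =-\frac k4+\int_0^1\frac{ky-1+(1-y)^k}{2y^2}\,dy=\frac k2H_k-\frac{3k}4.
  \]
  Writing $\alpha=\frac1{2x^2}+\tilde\alpha$ in~\eqref{eq:gumbelraw} and using Lemma~\ref{lem:sumrule}, we obtain~\eqref{eq:gumbel}. Next, by Proposition~\ref{prop:alpha},
  \[
    \frac12\int_0^{1/2}\tilde\alpha(x)(1-2x)^k\,dx
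    =\frac{\kappa_1}{\sqrt8}\,\frac{\Gamma(k+1)}{\Gamma(k+\frac32)}+O\Bigl(\frac1k\Bigr)
    =\frac{\kappa_1}{\sqrt{8k}}+O\Bigl(\frac1k\Bigr).
  \]
  Together with $H_k=\log k+\gamma+\frac1{2k}+O(k^{-2})$, this gives~\eqref{eq:anomalous}. Finally, $\kappa_1>0$ because $y\arccot y<1$ for $y\geq0$.
\end{proof}

\section{Conclusion}
\label{sec:conc}

We have computed, at every finite size, the expected optimum of two non-bipartite matching problems. The odd cycles, which are the usual obstacle, appear in our approach through the term $\artanh(Df)$ of~\eqref{eq:ode}. This is precisely the term which supplies the two Jacobians $1\pm Df$ in~\eqref{eq:pullback} and makes the equation integrable.

The perfect matching problem with independent exponential costs, in which only direct edges are allowed, is not covered by our method. In that problem the widths of singletons may be negative. The condition $w_e>0$ then cuts through the cones, and the product formula~\eqref{eq:proba} is lost. It would be interesting to know whether the constant $\kappa_1$ governs the anomalous correction of that model as well, up to a simple normalization.

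Finally, formula~\eqref{eq:exact} can be read as a sum over the cuts of $K_n$ which split $T$ into two parts of odd size, where the weight of a cut is a product of two positive factors, one for each side. We obtained this form by a computation, and we do not have a probabilistic explanation for it.

\appendix

\section{Asymptotics of the coefficients}
\label{app:weights}

We prove here Proposition~\ref{prop:weights}. In this appendix we write
\[
  x:=\frac mn,\qquad\delta:=\sqrt{\frac2n},\qquad\varphi(t):=n(e^{\delta t}-1-\delta t),\qquad\sigma_m:=\frac{m^me^{-m}}{m!}.
\]
Note that $\sigma_m$ is of order $m^{-1/2}$. The function $\varphi$ is convex and nonnegative, and it tends to $t^2$ locally uniformly as $n\to\infty$. It satisfies $\varphi'=2t+\delta\varphi$ and $\varphi''=2e^{\delta t}=2+\delta\varphi'$. Since $\delta\leq1$, we have $\varphi(t)\geq2|t|-2$ for all $t$.

\subsection{An integral representation}

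\begin{lem}
  \label{lem:integral}
  There is a real function $Y$, depending on $n$, such that for $1\leq m\leq n-1$,
  \begin{equation}
    \label{eq:integral}
    c_{n,m}=\frac{I_m}{\pi m}\Bigl(\frac\pi{(n-1)!}\Bigr)^x,\qquad
    I_m:=\delta\int_\R\Im\bigl[(\ii-Y(t))^x\bigr]\,\P\bigl(\Poi(me^{\delta t})\leq m\bigr)\,dt.
  \end{equation}
  It satisfies $Y'=\beta e^{\varphi}$ for a constant $\beta$. As $n\to\infty$, we have $\beta\to2/\sqrt\pi$ and $Y(0)\to0$.
\end{lem}

\begin{proof}
  Let $q(s):=s^ne^{-s}/(n-1)!$ and $G(z):=\int_0^\infty\frac{q(s)}{s-z}\,ds$ for $z\notin[0,\infty)$. An integration by parts gives $zG'=(n-z)G-n$, that is
  \begin{equation}
    \label{eq:Gode}
    (z^{-n}e^zG)'=-ne^zz^{-n-1}.
  \end{equation}
  The function $G$ is of class $C^{n-1}$ on $(-\infty,0]$. By~\eqref{eq:Gode}, the Taylor polynomial of order $n-1$ of $e^zG(z)$ at $0^-$ is $P_n(z)$. Hence $mc_{n,m}$ is the $m$-th Taylor coefficient of $e^{xz}G(z)^x$ at $0^-$.

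  The imaginary part of $G(z)$ has the sign of that of $z$, and $G>0$ on the negative axis, so $G^x$ is holomorphic outside $[0,\infty)$. The function $q$, extended by zero, is $C^1$ on $\R$ and decays rapidly together with its derivative. Thus $G$ is bounded, has continuous boundary values on each side of the cut, and tends to $0$ at infinity. Cauchy's formula on a keyhole contour gives, for $z<0$,
  \[
    G(z)^x=\frac1\pi\int_0^\infty\frac{\Im[G(s+\ii0)^x]}{s-z}\,ds.
  \]
  The integrand is positive. We differentiate up to order $m$ and let $z\to0^-$ by monotone convergence, to get
  \[
    mc_{n,m}=\frac1\pi\int_0^\infty\Im\bigl[G(s+\ii0)^x\bigr]\sum_{j=0}^m\frac{(xs)^j}{j!}\,\frac{ds}{s^{m+1}}.
  \]
  Since $\Im G(s+\ii0)=\pi q(s)$, we may define $Y$ by $G(s+\ii0)=\pi q(s)(\ii-Y(t))$ with $s=ne^{\delta t}$. This substitution yields~\eqref{eq:integral}.

  Taking boundary values in~\eqref{eq:Gode} gives $Y'=\beta e^\varphi$ with $\beta=\delta\,n!\,e^n/(\pi n^n)$, which tends to $2/\sqrt\pi$ by Stirling's formula. Finally, the real part of $G(n+\ii0)$ is a principal value integral, and $\frac1{1-e^{-y}}-\frac1y$ is bounded on $\R$. Hence
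  \[
    -\pi Y(0)=\mathrm{p.v.}\!\int_\R\frac{\delta\,e^{-\varphi(t)}}{1-e^{-\delta t}}\,dt
    =\int_0^\infty\frac{e^{-\varphi(t)}-e^{-\varphi(-t)}}t\,dt+O(\delta).
  \]
  This tends to $0$ by dominated convergence, as $\varphi(t)=O(t^2)$ on $[-1,1]$ uniformly in $n$.
\end{proof}

In particular, the $c_{n,m}$ are positive for $m<n$, the function $Y$ tends to $\erfi$ locally uniformly, and
\begin{equation}
  \label{eq:AI}
  A_{n,m}=\frac{n\,I_m\,I_{n-m}}{\pi\,m(n-m)}.
\end{equation}

\subsection{Bounds on the integrand}

We may assume that $n$ is large enough to have $|Y(0)|\leq1\leq\beta\leq2$. The letter $C$ denotes absolute constants, which may change from line to line. Let $R:=|\ii-Y|\geq1$. It is bounded on $[-2,2]$, and $Y(t)$ has the sign of $t$ for $|t|\geq2$. We claim that
\begin{align}
  e^{\varphi(t+1)}\leq R(t)&\leq C\,(1+\varphi(t))\,e^{\varphi(t)}&&\text{for }t\leq-2,\label{eq:Rleft}\\
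  C^{-1}e^{\varphi(t)}/\varphi'(t)\leq R(t)&\leq C\,e^{\varphi(t)}/\varphi'(t)&&\text{for }t\geq2.\label{eq:Rright}
\end{align}
Indeed, for $t\leq-2$, the integral $\int_t^0e^\varphi$ lies between $1+e^{\varphi(t+1)}$ and $|t|e^{\varphi(t)}$, and $|t|\leq1+\varphi(t)/2$. For $t\geq2$ we have $\varphi'\geq4$, so the derivative $e^\varphi(1-\varphi''/\varphi'^2)$ of $e^\varphi/\varphi'$ lies between $e^\varphi/2$ and $e^\varphi$. Integrating from $2$ to $t$ gives~\eqref{eq:Rright}.

For $t\leq-2$, the argument $\theta$ of $\ii-Y(t)$ lies in $(0,\frac\pi2)$ and satisfies $\sin\theta=1/R$. Therefore
\begin{equation}
  \label{eq:lefttail}
  \Im\bigl[(\ii-Y(t))^x\bigr]=R^x\sin(x\theta)\leq2x\,e^{-(1-x)\varphi(t+1)}\qquad(t\leq-2).
\end{equation}

For $t>0$ and $\mu=me^{\delta t}$, we use the identity
\[
  \P(\Poi(\mu)\leq m)=\P(\Poi(\mu)=m)\int_0^\infty e^{-y}\Bigl(1+\frac y\mu\Bigr)^mdy,
\]
in which $(1+y/\mu)^me^{-my/\mu}$ lies between $1-\frac{my^2}{2\mu^2}$ and $1$. Since $\P(\Poi(\mu)=m)=\sigma_me^{-x\varphi}$, this gives
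\begin{equation}
  \label{eq:poisson}
  \delta\,\P\bigl(\Poi(me^{\delta t})\leq m\bigr)=\sigma_m\,e^{-x\varphi}\,\frac{\varphi''}{\varphi'}\,(1-\eta),\qquad0\leq\eta\leq\frac2{x\varphi'^2}.
\end{equation}
We always have $\Im[(\ii-Y)^x]\leq\pi xR^x$. By~\eqref{eq:Rright} and~\eqref{eq:poisson}, for any $t_0\geq2$, the contribution of $t\geq t_0$ to $I_m$ is at most
\begin{equation}
  \label{eq:righttail}
  \pi\sigma_mC^x\int_{t_0}^\infty\frac{x\,\varphi''}{(\varphi')^{1+x}}\,dt
  =\pi\sigma_m\Bigl(\frac C{\varphi'(t_0)}\Bigr)^x\leq\pi\sigma_m\Bigl(\frac C{t_0}\Bigr)^x.
\end{equation}

\subsection{Proof of Proposition~\ref{prop:weights}}

\begin{proof}[Proof of (i)]
  Suppose that $x$ tends to $x_0\in(0,1)$. By the central limit theorem, the probability in~\eqref{eq:integral} tends to $\frac12\erfc(t\sqrt{x_0})$. By~\eqref{eq:lefttail}, dominated convergence applies to $I_m/\delta$ on $(-\infty,t_0]$ for every fixed $t_0$. By~\eqref{eq:righttail}, the range $t\geq t_0$ contributes $O(t_0^{-x})$ to $I_m/\delta$, since $\sigma_m/\delta$ stays bounded. Letting $t_0\to\infty$, we get $\sqrt{2n}\,I_m=2I_m/\delta\to J(x_0)$. We conclude by~\eqref{eq:AI}.
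\end{proof}

\begin{proof}[Proof of (ii)]
  Let $x\leq\frac12$. By~\eqref{eq:AI}, it suffices to show that
  \begin{equation}
    \label{eq:twoI}
    I_m=\pi\sigma_m\bigl(1+O(\sqrt x)\bigr),\qquad I_{n-m}=\frac{Q_m}{m\sigma_m}\bigl(1+O(\sqrt x)\bigr).
  \end{equation}

  We begin with $I_m$. By~\eqref{eq:lefttail} and the boundedness of $R$ on $[-2,2]$, the range $t\leq2$ contributes $O(\delta x)=O(\sigma_mx)$. With~\eqref{eq:righttail} for $t_0=2$, this gives the upper bound. For the lower bound we may assume that $x$ is small, and we keep only the range where $\varphi'(t)\geq\varphi'(2)/x$. There, $\eta=O(x)$ in~\eqref{eq:poisson}. Moreover $\varphi'\leq2+2\varphi$, so~\eqref{eq:Rright} gives $1/R\leq C/\varphi'=O(x)$, and the argument of $\ii-Y$ is $\pi-O(x)$. The computation~\eqref{eq:righttail}, done with the lower bound of~\eqref{eq:Rright}, then yields
  \[
    I_m\geq\pi\sigma_m(1-O(x))\,(x/C)^x=\pi\sigma_m\bigl(1-O(\sqrt x)\bigr).
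  \]

  We turn to $I_{n-m}$, for which the exponent in~\eqref{eq:integral} is $1-x$. By~\eqref{eq:righttail} applied to $n-m$, the range $t\geq-2$ contributes $O(\delta)$. For $t\leq-2$ we have
  \[
    \Im\bigl[(\ii-Y)^{1-x}\bigr]=R^{-x}\,\frac{\sin((1-x)\theta)}{\sin\theta},
  \]
  and the last ratio lies in $[1-x,1]$. By Chernoff's bound, the Poisson probability is at least $1-e^{-(1-x)\varphi(t)}$ in this range. Therefore
  \[
    I_{n-m}=(1+O(x))\,\delta\int_{-\infty}^{-2}R^{-x}\,dt+O(\delta).
  \]
  We compare this integral with
  \[
    K:=\delta\int_{-\infty}^0e^{-x\varphi(t)}\,dt=\int_0^1r^{m-1}e^{m(1-r)}\,dr=\frac{Q_m}{m\sigma_m}.
  \]
  By~\eqref{eq:Rleft}, the inequality $1+\varphi\leq e^{x\varphi}/x$ and the convexity of $\varphi$, we have
  \[
    e^{\varphi(t+1)}\leq R(t)\leq\frac Cx\,e^{\varphi((1+x)t)}\qquad(t\leq-2).
  \]
  It follows that
  \[
    \frac{(x/C)^x}{1+x}\,K-2\delta\leq\delta\int_{-\infty}^{-2}R^{-x}\,dt\leq K.
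  \]
  Since $K$ is of order $m^{-1/2}$, we have $\delta=O(K\sqrt x)$. This completes the proof of~\eqref{eq:twoI}.
\end{proof}

\section{The limiting density near the origin}
\label{app:alpha}

We prove here Proposition~\ref{prop:alpha}. By Proposition~\ref{prop:weights}, $\alpha$ is bounded on $[\frac14,\frac12]$, so we assume $x\leq\frac14$. We will show that
\begin{align}
  J(x)&=\pi^{-x/2}\,x^{(x-1)/2}\cos\Bigl(\frac{\pi x}2\Bigr)\Gamma\Bigl(\frac{1-x}2\Bigr)+O(x^{3/2}),\label{eq:Jsmall}\\
  J(1-x)&=(1-x)\,\pi^{x/2}\,x^{-(1+x)/2}\,\Gamma\Bigl(\frac{1+x}2\Bigr)+2\kappa_1x+O(x^{3/2}).\label{eq:Jlarge}
\end{align}
By the reflection formula, the product of the two leading terms is exactly $\pi(1-x)/x$. Hence $J(x)J(1-x)=\pi(1-x)/x+2\kappa_1\sqrt{\pi x}+O(x)$, which is the desired estimate.

We need some notation. For $t\geq0$, let $\theta(t):=\arccot(\erfi t)\in(0,\frac\pi2]$ and $\varrho(t):=1/\sin\theta(t)$. Then $\theta(t)=O(e^{-t^2/2})$ and
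\[
  \ii-\erfi(-t)=\varrho\,e^{\ii\theta},\qquad\ii-\erfi(t)=\varrho\,e^{\ii(\pi-\theta)}.
\]
We also set
\[
  Z(t):=\sqrt\pi\,e^{-t^2}(\ii-\erfi t),\qquad
  \cE(y):=e^{y^2}\erfc y=\frac2{\sqrt\pi}\int_0^\infty e^{-r^2-2ry}\,dr.
\]
It is classical~\cite[Sections~7.7 and~7.12]{DLMF} that $Z(t)=\pi^{-1/2}\int_\R\frac{e^{-s^2}}{s-t}ds$ for $\Im t>0$, and that $-tZ(t)=1+O(|t|^{-2})$ at infinity in the closed upper half-plane. In that half-plane $\Im Z>0$. The functions $Z^x-(-1/t)^x$ and $\log Z-\log(-1/t)$ are thus holomorphic in its interior. They are $O(|t|^{-2})$ at infinity and $O(|t|^{-1/4})$ at $0$, so their integrals over $\R$ vanish by Cauchy's theorem. Setting
\[
  \Delta_x(t):=\Im[Z(t)^x]-\mathbf 1_{t>0}\,t^{-x}\sin(\pi x),\qquad\Lambda(t):=\log|tZ(t)|,
\]
and noting that $\Lambda$ is even, we obtain
\begin{equation}
  \label{eq:cauchy}
  \int_\R\Delta_x(t)\,dt=0,\qquad\int_0^\infty\Lambda(t)\,dt=0.
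\end{equation}
Moreover, $\Lambda(t)=O(t^{-2})$ for $t\geq1$.

\begin{proof}[Proof of~\eqref{eq:Jsmall}]
  By~\eqref{eq:Jdef} and~\eqref{eq:cauchy},
  \[
    \pi^{x/2}J(x)=\sin(\pi x)\int_0^\infty t^{-x}\,\cE(t\sqrt x)\,dt+\int_\R\Delta_x(t)\bigl(\cE(t\sqrt x)-1\bigr)\,dt.
  \]
  The integral representation of $\cE$, followed by the duplication and reflection formulas, gives
  \[
    \int_0^\infty y^{-x}\,\cE(y)\,dy=\frac{2^{x-1}}{\sqrt\pi}\,\Gamma(1-x)\,\Gamma\Bigl(\frac x2\Bigr)=\frac{\Gamma(\frac{1-x}2)}{2\sin(\pi x/2)}.
  \]
  This produces the leading term of~\eqref{eq:Jsmall}. For the remainder, we have
  \[
    \Delta_x(t)=\begin{cases}
      |Z|^x\sin(x\theta(-t))=O(xe^{-t^2/2})&\text{for }t<0,\\
      O(xt^{-1/4})&\text{for }0<t\leq1,\\
      t^{-x}\bigl(e^{x\Lambda}\sin(\pi x-x\theta)-\sin(\pi x)\bigr)=O(xe^{-t^2/2}+x^2t^{-2})&\text{for }t\geq1.
    \end{cases}
  \]
  Furthermore, $\cE(y)-1$ is $O(\min(1,y))$ for $y\geq0$ and $O(|y|e^{y^2})$ for $y\leq0$. Since $x\leq\frac14$, the remainder is $O(x^{3/2})$.
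\end{proof}

\begin{proof}[Proof of~\eqref{eq:Jlarge}]
  Using $\erfc(-y)=2-\erfc y$, we write $J(1-x)=J_1+J_2$ with
  \begin{align*}
    J_1&:=2\int_0^\infty\varrho^{-x}\,\frac{\sin((1-x)\theta)}{\sin\theta}\,dt,\\
    J_2&:=\int_0^\infty\bigl(\sin(\pi x+(1-x)\theta)-\sin((1-x)\theta)\bigr)\,\varrho^{1-x}\erfc(t\sqrt{1-x})\,dt.
  \end{align*}

  In $J_2$, the difference of sines is $\pi x\cos\theta+O(x^2)$. The remaining factor equals $(|Z(t)|/\sqrt\pi)^{1-x}\,\cE(t\sqrt{1-x})$. Here $|Z(t)|$ is of order $1/(1+t)$, while $\cE(y)$ and $y\cE'(y)$ are $O(1/(1+y))$. This factor and its derivative in $x$ are therefore $O((1+t)^{-3/2})$. As $\varrho\cos\theta=\erfi t$, we get
  \[
    J_2=\pi x\int_0^\infty\erfi t\,\erfc t\,dt+O(x^2)=\sqrt\pi\,x+O(x^2).
  \]
  In the last step we used the primitive $t\erfi t\erfc t-\pi^{-1/2}(e^{t^2}\erfc t+e^{-t^2}\erfi t)$.

  In $J_1$, we have
  \[
    \frac{\sin((1-x)\theta)}{\sin\theta}=(1-x)+x(1-\theta\cot\theta)+O(x^2\theta^2).
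  \]
  Since $1-\theta\cot\theta=O(\theta^2)$ and $0\leq1-\varrho^{-x}\leq x\log\varrho$, this gives
  \[
    J_1=2(1-x)\int_0^\infty\varrho^{-x}\,dt+2x\int_0^\infty(1-\theta\cot\theta)\,dt+O(x^2).
  \]
  By~\eqref{eq:kappa}, the second term and $J_2$ add up to $2\kappa_1x+O(x^2)$.

  It remains to evaluate the first integral. We have $\varrho^{-x}=v\,e^{-x\Lambda}$ with $v(t):=(\sqrt\pi\,t)^xe^{-xt^2}$, and $0\leq1-v\leq\min(1,xt^2)$ for $t\geq1$. Hence
  \[
    \varrho^{-x}-v+x\Lambda=\begin{cases}
      O\bigl(x^2(1+\log^2t)\bigr)&\text{for }0<t\leq1,\\
      O\bigl(xt^{-2}\min(1,xt^2)+x^2t^{-4}\bigr)&\text{for }t\geq1.
    \end{cases}
  \]
  Integrating and using~\eqref{eq:cauchy}, we find
  \[
    \int_0^\infty\varrho^{-x}\,dt=\int_0^\infty v\,dt+O(x^{3/2})
    =\frac12\,\pi^{x/2}\,x^{-(1+x)/2}\,\Gamma\Bigl(\frac{1+x}2\Bigr)+O(x^{3/2}),
  \]
  which completes the proof.
\end{proof}

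\end{document}
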